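# From braid types to generating partitions: Convergence of topological encodings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plumecoq and Lefranc construct symbolic encodings of chaotic attractors by naming periodic orbits after orbits of a template and giving every other point the symbol of the nearest periodic point. Their evidence that this yields a generating partition is numerical. We prove a convergence theorem for such encodings. The setting is any $C^2$ diffeomorphism of the plane, with no assumption of uniform hyperbolicity or strong dissipation. Suppose that finite sets of periodic orbits, which become dense in a homoclinic class, have the braid types of orbits of a fixed $k$-branch template. If orbits are inserted without revising earlier choices, the nearest-neighbor partitions converge to a $k$-symbol partition. For all ergodic measures of positive entropy in the class at once, the limit is generating and its border has measure zero. For arbitrary choices, the same holds along subsequences after a shift of the origin of time. Continuity of the encoding, which had been imposed as an extra requirement, thus follows almost everywhere from the topology. An example shows that linking numbers cannot replace braid types in this statement.

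**Contents.** 1. Introduction. 2. Periodic orbits, braids and templates. 3. Construction of the partition. 4. Conclusion and perspectives.

## 1. Introduction

A symbolic encoding replaces a chaotic trajectory by the list of regions that it visits. To be useful, it should lose no information, and small errors in position should rarely change a symbol. Markov partitions achieve this for hyperbolic systems, and critical points play the same role for interval maps. No comparable general rule is available for non-hyperbolic attractors of three-dimensional flows.

Plumecoq and Lefranc [1,2], developing a proposal of Lefranc et al. [3], approached the problem through the knots formed by periodic orbits. They match the detected orbits with orbits of a template [4], transfer the symbolic names, and interpolate between the labeled points. When several labelings are possible, they select one that keeps the encoding continuous. For more than 1500 orbits of a laser model, they found a consistent labeling with a sharply localized border.

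Their work leaves three questions open. Why should topological names admit a continuous interpolation? Do the partitions converge as orbits are added? Is the limit generating? In this article we answer all three, assuming the premise of template analysis: that the periodic orbits can be deformed onto the template.

The rest of this introduction fixes terminology, reviews earlier constructions and outlines the argument. Section 2 states the hypotheses and the theorem. Section 3 gives the proof, and Section 4 discusses what remains open.

### 1.1 Symbolic dynamics and generating partitions

Let $f$ be an invertible map with a compact invariant set $\Lambda$. Let $\Gamma=\{\Delta_0,\dots,\Delta_{k-1}\}$ be a Borel partition of $\Lambda$. The encoding of a point $x$ is the sequence $\Psi(x)$ defined by
$$\Psi_j(x)=a\iff f^j(x)\in\Delta_a,\qquad j\in\mathbb Z .$$
The partition is *generating* for an invariant measure $\mu$ if $\Psi$ is injective on a set of full measure. In that case the entropy $h_\mu(f,\Gamma)$ of the symbolic process equals the metric entropy $h_\mu(f)$.

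This property alone does not make a partition usable, since each region could be dense in $\Lambda$. We also want the symbol to be locally constant outside a closed set of measure zero, the *border*.

### 1.2 Earlier constructions of symbolic encodings

Numerical methods rely on homoclinic tangencies [5], on periodic orbits [1,6], on the optimization of a cost computed from a time series [7,8], or on Koopman analysis [9]. To our knowledge, none of them has been proved to converge to a generating partition for a general class of non-hyperbolic maps. The construction problem is still described as open in [9].

Rigorous results are of two kinds.

- **General existence theorems.** Finite generators exist by the theorem of Krieger [10], of which there are almost topological [11] and Borel [12] versions. Surface diffeomorphisms also have Markov codings with countably many symbols [13,14]. These codings are not obtained from finite sets of measured orbits, and their symbols are not tied to the knots.
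- **Theorems for particular families.** Geometric codings are known for Lozi maps [15] and for certain strongly dissipative Hénon-like attractors [16,17]. Their proofs use the special structure of these maps.

On the topological side, pruning theory [18,19] starts from a horseshoe and removes orbits by controlled isotopies. We go in the opposite direction: the map is given, and only the braid types of finite sets of its orbits are assumed to occur on the template.

### 1.3 From braids of periodic orbits to the border of a partition

The idea that an isotopy class constrains all trajectories comes from Nielsen–Thurston theory, and in particular from Handel's global shadowing theorem [20,21]. That theorem concerns one isotopy class. Here the number of punctures tends to infinity, and the homeomorphisms that carry them onto the template have no common modulus of continuity. We need estimates that are uniform in the number of orbits.

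We obtain them from one fixed box around a saddle point. A curve that leaves a small neighborhood of a typical point is stretched across this box, forward or backward in time, after a delay that does not depend on the punctures. The lines that separate the template branches cross the box in both directions. Hence an arc that avoids these lines for a long time must be small.

It follows that names determine points. For the converse, we surround a typical point of the template by two stable and two unstable segments. Each of them becomes small at some time, and this traps the border in sets of arbitrarily small measure. Our use of small quadrilaterals with stable and unstable sides is borrowed from [14].

## 2. Periodic orbits, braids and templates

### 2.1 Templates as maps of the plane

A *template map* with $k$ branches is a homeomorphism $F$ of $\mathbb R^2$ of the following kind. The unit square contains $k$ disjoint closed vertical strips $S_0,\dots,S_{k-1}$ of full height. The map $F$ sends each of them onto a horizontal strip of full width in the square, by an affine map with diagonal linear part.

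Outside the strips $F$ is arbitrary. Its behavior there records the torsion, linking and layering of the branches of a fully expansive template. The Smale horseshoe is the basic example.

Let $X$ be the set of points whose whole orbit stays in the strips. We identify $\omega\in X$ with its itinerary $(\omega_j)_{j\in\mathbb Z}$, so that $F$ acts on $X$ as the shift. The symbols with $j\ge0$ determine the abscissa of $\omega$, and those with $j<0$ determine its ordinate. We denote by $c$ the union of $k-1$ complete vertical lines, one in each gap between consecutive strips.

### 2.2 Laying periodic orbits on a template

Let $f$ be a $C^2$ diffeomorphism of $\mathbb R^2$ and let $A$ be a finite union of periodic orbits. A *realization* of $A$ is a homeomorphism $\varphi$ of the plane such that

- $\varphi(A)$ is an $F$-invariant subset of $X$;
- $\varphi f\varphi^{-1}$ is isotopic to $F$ relative to $\varphi(A)$.

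Thus $A$ and $\varphi(A)$ have the same braid type [21]. In particular $\varphi f=F\varphi$ on $A$, and we call $\varphi(x)$ the *name* of $x\in A$.

For a return map of a flow, a realization exists whenever the closed braid formed by the orbits is isotopic, in the solid torus, to a closed braid on the template. This holds, for instance, if the orbits can be continued without collision to parameters at which they belong to a hyperbolic horseshoe. That is the situation envisaged in [1]. Given the braid, one can look for a realization by a finite search: only finitely many sets of template orbits have the right periods, and conjugacy of braids is decidable [22].

A realization defines a *nearest-neighbor partition*, as in [1]. Each $x\in A$ carries the symbol $\varphi(x)_0$. Every other point receives the symbol of a nearest point of $A$, with ties resolved in favor of the smallest symbol.

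If $\varphi$ is a realization, so is $\varphi f^{-t}$ for every integer $t$. It gives each orbit the same cyclic word, read from a different origin of time.

### 2.3 Topological encodings are generating

We make two assumptions.

**(H1)** The sets $A_1\subset A_2\subset\cdots$ are finite unions of periodic orbits, and their union $P$ has compact closure $\Lambda$. There is a saddle orbit $O$ that has transverse homoclinic points, and all these points belong to $\Lambda$.

**(H2)** Each $A_n$ has a realization, for one fixed template map $F$ with $k$ branches.

Assumption (H1) says that the detected orbits eventually cover a homoclinic class. They need not include all periodic orbits, nor $O$ itself. We do not assume that $f$ preserves orientation.

Let $\mathcal M$ be the set of ergodic probability measures $\mu$ on $\Lambda$ that have positive entropy and are homoclinically related to $O$. The last condition means that, for $\mu$-almost every $x$, $W^u(x)$ has a transverse intersection with $W^s(O)$ and $W^s(x)$ has one with $W^u(O)$.

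The set $\mathcal M$ is not empty, because $O$ belongs to a horseshoe. Every ergodic measure of positive entropy is related to some saddle orbit [23,14]. If $f$ is $C^\infty$ and $\Lambda$ is an attractor equal to the homoclinic class of $O$, then $\mathcal M$ contains all ergodic measures of positive entropy on $\Lambda$ [14, Theorem 2]. In particular, it then contains the natural (SRB) measure of the attractor, if there is one.

A sequence of realizations $\varphi_n$ of $A_n$ is *progressive* if $\varphi_{n+1}$ is isotopic to $\varphi_n$ relative to $A_n$. This describes the insertion of new orbits without any change in how the previous ones were laid.

**Theorem 1.** *Assume (H1) and (H2). Let $\varphi_n$ be any realization of $A_n$, and let $\Gamma_n$ be its nearest-neighbor partition.*

*(I) If the sequence is progressive, there are a Borel partition $\Gamma$ of $\Lambda$ into $k$ sets and a closed set $\beta\subset\Lambda$ with the following properties.*

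- *(a) The symbol of $\Gamma$ is locally constant on $\Lambda\setminus\beta$. On each compact subset of $\Lambda\setminus\beta$, the partition $\Gamma_n$ coincides with $\Gamma$ for all large $n$.*
- *(b) For every $m$, the sequences that $\Gamma$ assigns to the points of $A_m$ are their names in a realization of $A_m$.*
- *(c) $\mu(\beta)=0$ for every $\mu\in\mathcal M$.*
- *(d) There is an invariant Borel set $\Lambda'$, of full measure for every $\mu\in\mathcal M$, on which $\Psi$ is a homeomorphism onto its image. In particular, $\Gamma$ is generating for every $\mu\in\mathcal M$.*

*(II) For an arbitrary sequence, there are integers $t_n$ such that, after $\varphi_n$ is replaced by $\varphi_nf^{-t_n}$, every subsequence has a further subsequence for which the conclusions of (I) hold.*

*In both cases, $h_\mu(f,\Gamma_n)\to h_\mu(f)$ along the whole sequence, for every $\mu\in\mathcal M$.*

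Thus (H1) and (H2) alone imply the existence of a generating partition that reproduces the topology of the orbits and has a border of measure zero.

Different choices may give different limits. Their dynamical equivalence was tested numerically in [2]. The following statement is an immediate consequence of (d).

**Corollary 2.** *Let $\Psi$ and $\widetilde\Psi$ be two encodings given by Theorem 1, possibly from different templates. On the image of a set of full measure for every $\mu\in\mathcal M$, the map $\widetilde\Psi\circ\Psi^{-1}$ is a homeomorphism that commutes with the shift. Almost surely, therefore, each symbol of either encoding is determined by finitely many symbols of the other.*

### 2.4 Linking numbers alone do not suffice

The computations in [1] compare periods, torsions, and linking and self-linking numbers. Agreement of these invariants is weaker than (H2), and it does not force continuity.

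**Proposition 3.** *Let $f=F$ be the Smale horseshoe, and give each periodic orbit of $X$ its own word read backward. These words reproduce all the invariants just listed. They are not given by any partition whose symbol is locally constant outside a closed null set of the $(\frac12,\frac12)$ Bernoulli measure.*

*Proof.* The first assertion is the time-reversal symmetry of the horseshoe, noted in [1, Table 1]. A reflection of the plane combined with reversal of time preserves the orientation of space and reverses all orbits at once. It therefore preserves these invariants.

Suppose that such a partition exists. Then its symbol equals a function $g(\omega_{-r},\dots,\omega_r)$ on a finite union $U$ of cylinders of measure greater than $0.9$.

Choose an $m$-periodic sequence $w$ uniformly at random. With probability tending to $1$ as $m\to\infty$, more than $0.8m$ of its first $m$ iterates lie in $U$. By assumption, there is an $s$ such that the $j$th iterate has symbol $w_{s-j}$ for all $j$. So with probability tending to $1$ there is an $s$ modulo $m$ for which
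$$g(w_{j-r},\dots,w_{j+r})=w_{s-j}$$
holds for more than $0.8m$ residues $j$.

Now fix $s$. The equality has probability $1/2$ for all but at most $4r+2$ residues. Changing one letter of $w$ changes the number of valid equalities by at most $2r+2$. By the bounded differences inequality, the probability of more than $0.8m$ equalities is exponentially small in $m$. Summing over the $m$ values of $s$ gives a contradiction. ∎

## 3. Construction of the partition

### 3.1 Notations

Fix $A=A_n$ with at least two points, and give $\mathbb R^2\setminus A$ a complete hyperbolic metric of finite area. An *arc relative to $A$* is a simple arc with ends in $A\cup\{\infty\}$ and interior in $\mathbb R^2\setminus A$.

Each essential arc $\alpha$ is isotopic to a unique geodesic $\alpha^*$. For a finite system $\gamma$ of disjoint arcs, $\gamma^*$ denotes the union of the geodesics of its essential members. We write $\iota(\alpha,\alpha')$ for the least number of interior intersections in the isotopy classes. This number cannot increase when punctures are forgotten.

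We use three standard facts [24, Section 1.2 and Lemma 2.9].

- Distinct geodesic arcs are in minimal position.
- Two arcs that have four distinct ends and cross exactly once are in minimal position.
- *Straightening.* Consider two finite systems of disjoint essential arcs. If all the arcs are pairwise non-isotopic and pairwise in minimal position, then one homeomorphism, isotopic to the identity relative to $A$, takes each arc to its geodesic.

A *box* is a closed disc bounded by four $C^1$ sides that meet transversally at the corners. The sides are labeled alternately horizontal and vertical, and $f$ transports the labels. A box is *admissible* if its corners belong to $P$ and its boundary contains no other point of $P$. Since $P$ is countable and dense in $\Lambda$, any box with corners in $\Lambda$ can be made admissible by an arbitrarily $C^1$-small perturbation.

Whenever finitely many admissible boxes are under discussion, $n$ is taken large enough for $A_n$ to contain their corners.

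Straightening the sides of an admissible box $B$ gives a disc $B^*$. A *horizontal passage* of $\gamma$ through $B$ is a subarc of $\gamma^*$ that joins the two vertical sides of $B^*$ through its interior. Its endpoints are not punctures. Vertical passages are defined in the same way. The numbers of passages are finite, and we denote them by $\operatorname{hor}_B(\gamma)$ and $\operatorname{ver}_B(\gamma)$. A horizontal and a vertical passage through the same box always meet.

We write $B\rhd B'$ if the boundaries are transverse and a homeomorphism of the plane, respecting the labels, takes $(B,B')$ to
$$\big([-2,2]\times[-1,1],\ [-1,1]\times[-2,2]\big).$$
This relation persists under $C^1$-small perturbations.

**Lemma 4.** *For admissible boxes, the following hold.*

1. $\operatorname{hor}_{fB}(f\gamma)=\operatorname{hor}_B(\gamma)$, *and likewise for* $\operatorname{ver}$.
2. *If the $B_i$ are disjoint and $B_i\rhd B$, then* $\operatorname{hor}_B(\gamma)\ge\sum_i\operatorname{hor}_{B_i}(\gamma)$.
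3. *If the $B_i$ are disjoint and $B\rhd B_i$, then* $\operatorname{ver}_B(\gamma)\ge\sum_i\operatorname{ver}_{B_i}(\gamma)$.

*Proof.* A geodesic that is a side of $B^*$ has no passage. The images under $f$ of the other geodesics of $\gamma^*$ are in minimal position with the sides of $f(B^*)$. Straightening these two systems proves 1.

In 2, two sides either have disjoint interiors, or cross once and have distinct ends. We can therefore straighten all sides at once, and the crossing pattern is preserved. Each horizontal passage through $B_i$ then contains a horizontal passage through $B$, and different passages give different ones. The proof of 3 is the same. ∎

### 3.2 A reference box around a saddle

From now on, a *homoclinic point* is a transverse intersection of $W^s(O)$ and $W^u(O)$.

We may assume that all four separatrices of a point $p\in O$ carry homoclinic points. Indeed, all but finitely many periodic orbits of a horseshoe containing $O$ have this property [25, Appendix 2]. Replacing $O$ by one of them changes neither the homoclinic class nor $\mathcal M$.

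Let $N$ be twice the period of $p$. Choose local coordinates in which $W^u_{\rm loc}(p)$ is the horizontal axis and $W^s_{\rm loc}(p)$ is the vertical axis. By the inclination lemma, arcs of $W^u(O)$ accumulate in $C^1$ on the horizontal axis from both sides. Arcs of $W^s(O)$ do the same on the vertical axis.

Four such arcs bound a small box $R$ around $p$, whose corners are homoclinic points. In its interior we take a smaller box of the same kind and perturb it to an admissible box $Q$. **The box $Q$ is fixed for the rest of the proof.**

**Lemma 5.** *Let $s$ be a compact arc of $W^s(O)$ whose ends are homoclinic points. There are admissible boxes $V$, arbitrarily thin along $s$, with $f^tV\rhd Q$ for some $t\ge0$. Here "thin along $s$" means that the vertical sides are $C^1$-close to $s$ and the horizontal sides are short arcs near its ends. Any sufficiently large $t$ with $f^ts\subset W^s(p)$ can be used.*

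*Likewise, along an arc of $W^u(O)$ with homoclinic ends, there are arbitrarily thin admissible boxes $H$, with long horizontal sides, such that $Q\rhd f^{-t}H$.*

*Proof.* After applying a fixed iterate, we may assume that $s$ lies on the vertical axis inside $R$. Let $u,u'$ be short arcs of $W^u(O)$ that cross the axis transversally at the ends of $s$.

By the inclination lemma, the component of $R\cap f^{-mN}R$ containing $p$ is a strip whose vertical sides converge in $C^1$ to the vertical axis as $m\to\infty$. Let $V$ be the part of this strip between $u$ and $u'$.

Then $f^{mN}V$ joins the two vertical sides of $R$, and its horizontal sides converge in $C^1$ to the horizontal axis. Hence $f^{mN}V\rhd Q$ for large $m$. The corners of $V$ are homoclinic points, so a small perturbation makes $V$ admissible. The second statement follows by reversing time. ∎

**Lemma 6.** *There are $M\ge1$ and $n_0$ such that, relative to any $A_n$ with $n\ge n_0$ and for any system $\gamma$ of disjoint arcs:*

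- *the set $\{j:\operatorname{hor}_Q(f^j\gamma)>0\}$ is bounded below and stable under $j\mapsto j+M$;*
- *the set $\{j:\operatorname{ver}_Q(f^j\gamma)>0\}$ is bounded above and stable under $j\mapsto j-M$.*

*Proof.* Take two disjoint arcs in the stable manifold of one point of $O$ that are close to the vertical axis and cross $R$ from bottom to top. Lemma 5 gives disjoint admissible boxes $V_1,V_2$ and an integer $M$ with $Q\rhd V_i$ and $f^MV_i\rhd Q$. By Lemma 4,
$$\operatorname{hor}_Q(f^M\gamma)\ \ge\ \sum_i\operatorname{hor}_{f^MV_i}(f^M\gamma)\ =\ \sum_i\operatorname{hor}_{V_i}(\gamma)\ \ge\ 2\operatorname{hor}_Q(\gamma).$$
This proves stability. If the first set were not bounded below, iterating the inequality would make one of the numbers $\operatorname{hor}_Q(f^j\gamma)$, $0\le j<M$, infinite. That is impossible.

The second set is treated by reversing time. We take for $M$ a common multiple of the two exponents. ∎

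### 3.3 Framing the typical points

A *frame* $\Phi$ consists of four admissible boxes $V_\pm,H_\pm$ that satisfy two conditions.

- A homeomorphism of the plane, respecting the labels, takes them to
$$V_\pm=\pm[2,3]\times[-4,4],\qquad H_\pm=[-4,4]\times\pm[2,3].$$
- There is an integer $T=T(\Phi)$ such that $f^tV_\pm\rhd Q$ and $Q\rhd f^{-t}H_\pm$. The time $t\in[0,T]$ may depend on the box.

The *core* of $\Phi$ is the open disc corresponding to $(-2,2)^2$. Its *hull* is the union of the core and the four boxes, and is compact. A point is *framed* if it lies in the cores of frames with arbitrarily small hulls. The framed points form a $G_\delta$ set.

We also call *fence* a figure made of two vertical and two horizontal arcs that cross as in the sign #. The open quadrilateral that they enclose is its *cell*.

**Lemma 7.** *For every $\mu\in\mathcal M$, almost every point is framed.*

*Proof.* The measure has no atoms. By Ruelle's inequality it has one positive and one negative exponent. We use two facts from Pesin theory [23; 14, Section 2].

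- Countably many compact sets cover almost all of $\Lambda$, and on each of them the local stable and unstable manifolds have uniform size, are transverse, and vary continuously in $C^1$.
- For almost every $x$, every compact arc of $W^s(x)$ is a $C^1$-limit of arcs of $W^s(O)$, and likewise for $W^u$. This is the inclination lemma for a measure related to $O$.

Let $K$ be a small piece of one of these compact sets, with the exceptional points of the second fact removed. Near $K$, the local stable manifolds of its points are pairwise equal or disjoint graphs, ordered along a transversal. Each has measure zero, since its forward images have diameters tending to zero and $\mu$ has no atoms.

A subset of a line has only countably many points that are isolated on one side. Hence, for almost every $x\in K$, the stable leaf of $x$ is a limit of other such leaves from both sides. The same holds for the unstable leaf.

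Choose two nearby stable leaves on each side of $x$, and two nearby unstable leaves on each side. They form an arbitrarily small $4\times4$ grid around $x$. Approximate it by a grid of arcs of $W^s(O)$ and $W^u(O)$. The four inner arcs, cut off at the outer ones, form a fence with homoclinic ends and with $x$ in its cell. Thickening these arcs by Lemma 5 gives a frame. ∎

In particular, there are arbitrarily small frames whose cores contain infinitely many framed points of $\Lambda$, and therefore infinitely many points of $P$. It suffices to take frames around a framed point in the support of some $\mu\in\mathcal M$.

The next lemma provides the uniformity in $n$.

**Lemma 8.** *Let $\Phi$ be a frame and let $\alpha$ be an arc relative to $A_n$. Assume both of the following.*

1. *Either $\alpha$ has an end in the core, or $\alpha$ has both ends at $\infty$ and separates two points of $A_n$ in the core.*
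2. *Either $\alpha$ has an end outside the hull (possibly $\infty$), or $\iota(\alpha,\tau)>0$ for some arc $\tau$ that is disjoint from the hull, ends included.*

*Then $\operatorname{hor}_Q(f^t\alpha)>0$ or $\operatorname{ver}_Q(f^{-t}\alpha)>0$ for some $t\in[0,T(\Phi)]$.*

*Proof.* Straighten the sixteen sides of the frame, together with $\tau$ if it is used. This does not move the points of $A_n$. In the model coordinates $(\xi,\eta)$ of the straightened frame, $\alpha^*$ meets $(-2,2)^2$ by 1, and leaves $[-3,3]^2$ by 2.

Follow $\alpha^*$ from the core until it first reaches the boundary of $[-3,3]^2$. Suppose that this happens at $\xi=3$. The portion after the last visit to $\xi=2$ is then a horizontal passage through $V_+$. Since $f^tV_+\rhd Q$, Lemma 4 gives $\operatorname{hor}_Q(f^t\alpha)>0$.

The case $\xi=-3$ is identical. The cases $\eta=\pm3$ give a vertical passage through $H_\pm$, and hence $\operatorname{ver}_Q(f^{-t}\alpha)>0$. ∎

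### 3.4 Choosing the origin of time

Given realizations $\varphi_n$, put $c_n=\varphi_n^{-1}(c)$. This is a system of arcs relative to $A_n$ with all ends at $\infty$.

We call the sequence *balanced* if there is an $L$ with the following property. For every large $n$, there are $j,j'\in[-L,L]$ such that, relative to $A_n$,
$$\operatorname{hor}_Q(f^jc_n)>0\quad\text{and}\quad\operatorname{ver}_Q(f^{j'}c_n)>0 .$$

**Lemma 9.** *For any realizations $\varphi_n$, there are integers $t_n$ such that the sequence $\varphi_nf^{-t_n}$ is balanced.*

*Proof.* Fix a frame $\Phi$, two distinct points $x,y\in P$ in its core, and a common period $q$ of these points. Their names are distinct $q$-periodic sequences. Among any $q$ consecutive integers there is therefore a $j$ such that $f^{-j}x$ and $f^{-j}y$ carry different symbols. One of the lines of $f^jc_n$ then separates $x$ from $y$.

Put $L=q+2T(\Phi)$. By Lemma 8, any $L$ consecutive integers contain a time $j$ at which $f^jc_n$ has a passage of some kind through $Q$.

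By Lemma 6, the times of vertical passages are bounded above, so horizontal passages do occur. Their times are bounded below. Let $t_n$ be the first of them. The interval $[t_n-L,t_n-1]$ must then contain the time of a vertical passage.

Replacing $\varphi_n$ by $\varphi_nf^{-t_n}$ replaces $c_n$ by $f^{t_n}c_n$, which proves the lemma. ∎

**Lemma 10 (confinement).** *Let $(\varphi_n)$ be balanced and let $\Phi$ be a frame. Put $J(\Phi)=L+T(\Phi)$. The following holds for all large $n$.*

*Let $\sigma$ be an arc relative to $\varphi_n(A_n)$, joining two points of this set, such that*
$$F^j\sigma\cap c=\emptyset\quad\text{for }|j|\le J(\Phi).$$
*Suppose that $\alpha=\varphi_n^{-1}\sigma$ has an end in the core. Then its other end lies in the hull, and $\iota(\alpha,\tau)=0$ for every arc $\tau$ disjoint from the hull.*

*Proof.* Otherwise Lemma 8 gives a passage of $f^t\alpha$ through $Q$ with $|t|\le T(\Phi)$. By balance, some $f^jc_n$ with $|j|\le L$ has a passage of the other kind. The two passages meet, so $\iota(f^{t-j}\alpha,c_n)>0$.

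But $f^{t-j}\alpha$ is isotopic relative to $A_n$ to $\varphi_n^{-1}F^{t-j}\sigma$, which is disjoint from $c_n$. This is a contradiction. ∎

**Lemma 11.** *A progressive sequence is balanced.*

*Proof.* It suffices to show that the integers $t_n$ of Lemma 9 are bounded. Suppose that $t_n\to+\infty$ along a subsequence, and write $\hat\varphi_n=\varphi_nf^{-t_n}$.

Choose a frame $\Phi$ whose core contains infinitely many framed points of $\Lambda$. Take it so small that, for $|i|<M$, the image of its hull under $f^i$ does not meet two opposite sides of $Q$. Let $J=J(\Phi)$ be the constant for the balanced sequence $\hat\varphi_n$.

Inside the core, choose $k^{2J+1}+1$ smaller frames with disjoint hulls, each with a point of $P$ in its core. Each of these points has finitely many possible names. Passing to a subsequence, we may assume that their images under $\hat\varphi_n$ do not depend on $n$.

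Two of the points, $x$ and $y$, have names that agree at all times $|j|\le J$. The points of the unit square with this finite itinerary form a rectangle. We can therefore join $\hat\varphi_nx$ to $\hat\varphi_ny$ by a fixed arc $\sigma$ with $F^j\sigma\cap c=\emptyset$ for $|j|\le J$. We choose its interior to avoid the countably many periodic points of $X$. Put $\alpha_n=\hat\varphi_n^{-1}\sigma$.

Fix $m\ge n_0$ such that $A_m$ contains $x$, $y$ and the corners of $Q$ and of all these frames. Put $\alpha=\varphi_m^{-1}\sigma$. Since the sequence is progressive, $\alpha$ is an arc relative to $A_m$, and for $n\ge m$,
$$\alpha_n\ \text{is isotopic to}\ f^{t_n}\alpha\ \text{relative to }A_m .$$

We now work relative to $A_m$. The arc $f^{t_n}\alpha$ joins $x$ to $y$, so Lemma 8 applies to the small frame around $x$. It gives a passage of $f^j\alpha$ through $Q$ at a time $j$ within bounded distance of $t_n$. For large $n$ this passage is horizontal, by Lemma 6. By the stability assertion of the same lemma, for all large $n$ there is an $i\in[0,M)$ with $\operatorname{hor}_Q(f^{t_n+i}\alpha)>0$.

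Thus $f^i\alpha_n$ has positive intersection number with both vertical sides of $Q$. This holds relative to $A_m$, and hence relative to $A_n$. The preimage under $f^i$ of one of these sides is disjoint from the hull of $\Phi$, which contradicts Lemma 10.

The case $t_n\to-\infty$ is the same, with vertical passages and $i\in(-M,0]$. ∎

### 3.5 Names determine points

Let $(\varphi_n)$ be balanced, and consider the graphs
$$Z_n=\{(x,\varphi_nx):x\in A_n\}\subset\Lambda\times X .$$
After passing to a subsequence, we may assume two things. The sets $Z_n$ converge in the Hausdorff metric to a compact set $Z$. For every $x\in P$, the name $\varphi_n(x)$ is eventually constant. For a progressive sequence the graphs increase, and no subsequence is needed.

The set $Z$ is invariant under $f\times F$ and projects onto $\Lambda$. We regard it as a multivalued encoding.

**Proposition 12.** *If $x$ is framed and both $(x,\omega)$ and $(y,\omega)$ belong to $Z$, then $y=x$.*

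*Proof.* Suppose that $y\ne x$. Choose a frame $\Phi$ with $x$ in its core and $y$ outside its hull. Take $x_n,y_n\in A_n$ with
$$(x_n,\varphi_nx_n)\to(x,\omega),\qquad (y_n,\varphi_ny_n)\to(y,\omega).$$
Join $\varphi_nx_n$ to $\varphi_ny_n$ by arcs $\sigma_n$, relative to $\varphi_n(A_n)$, that shrink to $\omega$. The orbit of $\omega$ avoids the closed set $c$, so $\sigma_n$ satisfies the hypothesis of Lemma 10 for large $n$. Hence $y_n$ lies in the hull. Since the hull is compact, so does $y$, a contradiction. ∎

### 3.6 The border has measure zero

Define the closed sets
$$D_a=\{x:\ (x,\omega)\in Z\text{ for some }\omega\text{ with }\omega_0=a\},\qquad\beta=\bigcup_{a\ne b}D_a\cap D_b .$$
The sets $D_a$ cover $\Lambda$.

The sequences that occur in $Z$ need not form a subshift of finite type, so we have no local product structure on the template side. The following lemma takes its place.

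**Lemma 13.** *Let $\nu$ be an ergodic measure of positive entropy on $X$, and let $G$ be a Borel set with $\nu(G)=1$. Almost every $\omega$ lies in the cell of a fence made of two vertical and two horizontal segments, contained in $S_{\omega_0}$, with all eight ends in $G$.*

*Proof.* Conditioning on a horizontal line amounts to fixing the past $(\omega_j)_{j<0}$. By the chain rule and the ergodic theorem, almost surely,
$$-\frac1m\log\nu\big(\omega_0\cdots\omega_{m-1}\mid(\omega_j)_{j<0}\big)\longrightarrow h_\nu(F)>0 .$$
So the conditional measures on horizontal lines almost surely have no atoms. Reversing time gives the same conclusion for vertical lines.

For a non-atomic measure on a line, almost every point of a measurable set $E$ is such that $E$ has positive measure in each of its one-sided neighborhoods. We use this fact twice.

For $r>0$, let $E_r$ be the set of $\omega\in G$ with the following property. In each of the four coordinate directions from $\omega$, the points of $G\cap S_{\omega_0}$ at distance greater than $r$ have positive conditional measure. Applying the fact to the sets $G\cap S_a$ shows that the sets $E_{1/m}$ cover almost all of $X$. Applying it to $E_r$ shows that almost every $\omega\in E_r$ is a limit of points of $E_r$ from all four directions.

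For such an $\omega$, choose one point of $E_r\cap S_{\omega_0}$ in each direction, at distance less than $r$. Through the left and right points, draw vertical segments with ends in $G$ that extend more than $r$ each way. Through the upper and lower points, draw horizontal segments of the same kind inside $S_{\omega_0}$. These four segments form the required fence. ∎

**Proposition 14.** *$\mu(\beta)=0$ for every $\mu\in\mathcal M$.*

*Proof.* **Step 1: a measure on the template.** Since $Z$ is a compact extension of $\Lambda$, the measure $\mu$ lifts to an ergodic measure $\lambda$ on $Z$. Let $\nu$ be the projection of $\lambda$ to $X$.

Let $Y\subset\Lambda$ be the Borel set of framed points that are recurrent in both directions of time. By Lemma 7, $\mu(Y)=1$. By Proposition 12, the projection of $Z\cap(Y\times X)$ to $X$ is injective. Its image $G$ is therefore Borel, its inverse is Borel, and $\nu(G)=1$. It follows that $(f,\mu)$ is a factor of $(F,\nu)$, so $\nu$ has positive entropy.

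By Lemma 13 and the Lindelöf property, the cells of countably many fences of the kind described there cover $\nu$-almost all of $X$. Fix one such fence, with segments $\sigma_1,\dots,\sigma_4$ and cell $U\subset S_a$. It suffices to prove that
$$\lambda(\beta\times U)=0. \tag{1}$$

**Step 2: a time for each segment.** Fix $\varepsilon>0$. For each $i$, choose an end $\omega^i$ of $\sigma_i$ and the point $x^i\in Y$ with $(x^i,\omega^i)\in Z$. Since $\mu$ has no atoms, $x^i$ lies in the core of a frame $\Phi_i$ whose hull $K_i$ satisfies $\mu(K_i)<\varepsilon$.

By recurrence, there is a time $s_i$ at which $f^{s_i}x^i$ lies in this core. We take $s_i\ge J(\Phi_i)$ if $\sigma_i$ is vertical, and $s_i\le-J(\Phi_i)$ if it is horizontal.

All forward images of the two vertical segments stay in the strips, and so do all backward images of the two horizontal ones. Hence
$$F^{s_i+j}\sigma_i\cap c=\emptyset\quad\text{for }|j|\le J(\Phi_i). \tag{2}$$

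**Step 3: approximation by periodic points.** All eight ends belong to the projection of $Z$. We can thus choose arcs $\sigma_{i,n}$ relative to $\varphi_n(A_n)$ that converge in $C^1$ to $\sigma_i$. We can also require that one end of $\sigma_{i,n}$ be $\varphi_n(x^i_n)$, with $x^i_n\to x^i$.

For large $n$, these arcs form a fence and satisfy (2), and $f^{s_i}x^i_n$ lies in the core of $\Phi_i$. Put $\alpha_{i,n}=\varphi_n^{-1}\sigma_{i,n}$. The arc $f^{s_i}\alpha_{i,n}$ is isotopic to $\varphi_n^{-1}F^{s_i}\sigma_{i,n}$. Lemma 10, applied to $F^{s_i}\sigma_{i,n}$, therefore shows that for every arc $\tau$ with ends in $A_n$,
$$\iota(\alpha_{i,n},\tau)>0\ \Longrightarrow\ f^{s_i}\tau\cap K_i\ne\emptyset . \tag{3}$$

**Step 4: trapping the border.** Let $(x,\omega)\in Z$ with $x\in\beta$ and $\omega\in U$. By the definition of $\beta$, there is also a pair $(x,\omega')\in Z$ with $\omega'_0\ne a$. Choose $y_n,y'_n\in A_n$, both tending to $x$, with $\varphi_ny_n\to\omega$ and $\varphi_ny'_n\to\omega'$. Join them by arcs $\tau_n$, relative to $A_n$, that shrink to $x$.

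For large $n$, the point $y_n$ lies in the cell of the fence formed by the arcs $\alpha_{i,n}$, and $y'_n$ lies outside the closure of this cell. Straightening the fence does not move these two points. So $\tau_n^*$ crosses one of the four geodesics, and $\iota(\alpha_{i,n},\tau_n)>0$ for some $i$.

Some index $i$ occurs for infinitely many $n$. By (3) and the compactness of $K_i$, we obtain $f^{s_i}x\in K_i$. We have shown that
$$Z\cap(\beta\times U)\ \subset\ \bigcup_{i=1}^4 f^{-s_i}(K_i)\times X .$$
Since $\mu$ is invariant, $\lambda(\beta\times U)<4\varepsilon$. As $\varepsilon$ is arbitrary, (1) follows. ∎

### 3.7 Final stage of the proof

By Lemmas 9 and 11, the sequence of realizations is balanced in both cases of Theorem 1. Take the limit $Z$ of Section 3.5 and the sets $D_a$ and $\beta$ of Section 3.6.

Give each $x\in P$ the symbol $\varphi_n(x)_0$ for large $n$. Give every other $x\in\Lambda$ the smallest $a$ with $x\in D_a$. This defines a Borel partition $\Gamma$ with $\Delta_a\subset D_a$.

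*Property (a).* A point of $\Lambda\setminus\beta$ belongs to exactly one $D_a$, and it has a neighborhood that misses the others. So the symbol is locally constant there.

Suppose that, for infinitely many $n$, the partitions $\Gamma_n$ and $\Gamma$ differ at a point $z_n$ of a fixed compact subset of $\Lambda\setminus\beta$. We may assume that $z_n\to z\in D_a\setminus\beta$, and that $\Gamma_n$ gives $z_n$ a fixed symbol $b\ne a$. The points of $A_n$ nearest to $z_n$ also tend to $z$. Hence $z\in D_b$, which is impossible.

*Property (b).* For large $n$ we have $\Psi=\varphi_n$ on $A_m$, and a realization of $A_n$ is also a realization of $A_m$.

*Property (c).* This is Proposition 14.

*Property (d).* Let $\Lambda'$ be the set of points of $\Lambda$ all of whose iterates are framed and lie outside $\beta$. It is invariant and Borel. By Lemma 7 and (c), it has full measure for every $\mu\in\mathcal M$.

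For $x\in\Lambda'$, the invariance of $Z$ shows that $\Psi(x)$ is the only $\omega$ with $(x,\omega)\in Z$. By (a), $\Psi$ is continuous on $\Lambda'$.

Now let $x_m,x\in\Lambda'$ with $\Psi(x_m)\to\Psi(x)$. Every limit point $y$ of $(x_m)$ satisfies $(y,\Psi(x))\in Z$, so $y=x$ by Proposition 12. Thus $\Psi$ is injective on $\Lambda'$ and its inverse is continuous.

*Convergence of the entropy.* By (a) and (c), the set on which $\Gamma_n$ and $\Gamma$ differ has $\mu$-measure tending to zero. Both partitions have at most $k$ elements, so
$$|h_\mu(f,\Gamma_n)-h_\mu(f,\Gamma)|\le H_\mu(\Gamma_n\mid\Gamma)+H_\mu(\Gamma\mid\Gamma_n)\longrightarrow0 .$$
By (d), $h_\mu(f,\Gamma)=h_\mu(f)$. Every subsequence has a further subsequence with this limit, so the whole sequence converges. This completes the proof of Theorem 1. ∎

## 4. Conclusion and perspectives

We have shown that if a dense family of periodic orbits has the braid types of template orbits, then its topological names come from a generating partition with one symbol per branch. The border of this partition is negligible for all measures of positive entropy in the homoclinic class. The nearest-neighbor rule of Plumecoq and Lefranc converges to it and recovers the metric entropy. The proof places no condition on the dissipation or on the homoclinic tangencies. It also covers orientation-reversing maps, which lie outside the framework of [1].

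The result has limits. Assumption (H2) concerns infinitely many orbits, and we do not claim that it holds for every attractor. It requires braid types, and Proposition 3 shows that the numerical invariants used in [1] cannot simply be substituted for them. We have not analyzed the particular greedy rule by which [1] chooses among names with equal invariants. A realization of $A_n$ may also fail to extend to $A_{n+1}$; part (II) of the theorem allows earlier choices to be revised in that event.

Two further questions are natural. The first is the rate of convergence, which our use of recurrence does not provide. The second is the shape of the border. The computations in [2] place it on a line of homoclinic tangencies, and it would be interesting to know when the set $\beta$ lies on finitely many such curves.

## References

[1] J. Plumecoq, M. Lefranc, From template analysis to generating partitions I, Physica D 144 (2000) 231; arXiv:chao-dyn/9907029.

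[2] J. Plumecoq, M. Lefranc, From template analysis to generating partitions II, Physica D 144 (2000) 259; arXiv:chao-dyn/9907030.

[3] M. Lefranc, P. Glorieux, F. Papoff, F. Molesti, E. Arimondo, Phys. Rev. Lett. 73 (1994) 1364.

[4] J. S. Birman, R. F. Williams, Knotted periodic orbits in dynamical systems II, Contemp. Math. 20 (1983) 1.

[5] P. Grassberger, H. Kantz, Phys. Lett. A 113 (1985) 235.

[6] R. L. Davidchack, Y.-C. Lai, E. M. Bollt, M. Dhamala, Phys. Rev. E 61 (2000) 1353.

[7] M. B. Kennel, M. Buhl, Phys. Rev. Lett. 91 (2003) 084102.

[8] Y. Hirata, K. Judd, D. Kilminster, Phys. Rev. E 70 (2004) 016215.

[9] H. Li, Y. Lan, The symbolic partition of chaotic flows based on ordinal patterns, arXiv:2607.14490.

[10] W. Krieger, Trans. Amer. Math. Soc. 149 (1970) 453.

[11] M. Denker, Generators and almost topological isomorphisms, Astérisque 49 (1977) 23.

[12] M. Hochman, J. Eur. Math. Soc. 21 (2019) 271.

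[13] O. Sarig, J. Amer. Math. Soc. 26 (2013) 341.

[14] J. Buzzi, S. Crovisier, O. Sarig, Measures of maximal entropy for surface diffeomorphisms, Ann. of Math. 195 (2022) 421.

[15] Y. Ishii, Towards a kneading theory for Lozi mappings I, Nonlinearity 10 (1997) 731.

[16] Q. Wang, L.-S. Young, Comm. Math. Phys. 218 (2001) 1.

[17] J. Boroński, S. Štimac, The pruning front conjecture, folding patterns and classification of Hénon maps in the presence of strange attractors, arXiv:2302.12568.

[18] P. Cvitanović, G. H. Gunaratne, I. Procaccia, Phys. Rev. A 38 (1988) 1503.

[19] A. de Carvalho, T. Hall, How to prune a horseshoe, Nonlinearity 15 (2002) R19.

[20] M. Handel, Global shadowing of pseudo-Anosov homeomorphisms, Ergodic Theory Dynam. Systems 5 (1985) 373.

[21] P. Boyland, Topological methods in surface dynamics, Topology Appl. 58 (1994) 223.

[22] F. A. Garside, Quart. J. Math. 20 (1969) 235.

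[23] A. Katok, Publ. Math. IHÉS 51 (1980) 137.

[24] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[25] J. Palis, F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations*, Cambridge University Press, 1993.
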